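\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\chF}{{\boldsymbol 1}}
\newcommand{\gO}{\Omega}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title[Correlations of $p$-adic model sets]
{How model sets with $p$-adic internal spaces are determined by finitely many point correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a regular model set with irredundant internal space $\RR^m\times\ZZ_p$ is determined by its $2$- and $3$-point correlations. For $\RR^m\times\ZZ_p^r$ it is determined by its correlations up to an order that depends only on $p$ and $r$. Finitely many correlations suffice whenever the internal space is an extension of a Lie group by $\ZZ_p^r$. The determination is among all ergodic uniformly discrete point processes, and the window is arbitrary apart from having a boundary of measure $0$. Examples show that the order must grow with $r$, and that no finite order need suffice in infinite dimensions.

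The proofs rest on an uncertainty principle for $\ZZ_p^r$: if a set of frequencies carries functions of arbitrarily small support, then a sum of boundedly many copies of its difference set contains an infinite subgroup.
\end{abstract}
\maketitle

\section{Introduction}

A diffraction experiment measures the $2$-point correlation of a solid, and different structures can share it. This happens for crystals \cite{GM} and for quasicrystals \cite{BG}. Mermin \cite{Mermin} argued that for pure point diffractive structures the $3$-point correlation ought to remove the ambiguity. He is right when there are no {\em extinctions}, that is, when every point of the Fourier module carries a Bragg peak \cite{LM}. The question is how much damage extinctions can do.

Deng and Moody \cite{DM} showed that they do none for regular model sets with a real internal space. They also showed that the $3$-point correlation can fail once the internal space has a finite cyclic factor, and they left general internal spaces open. Finite internal groups, which describe crystals, have been studied at length. Correlations up to order $6$ suffice for cyclic groups \cite{GM}, and up to order $3r+3$ for groups of rank $r$ \cite{Pebody,CO}; see also \cite{AB}. For an arbitrary pure point structure, Lenz and Moody \cite{LM} proved that finitely many correlations suffice {\em provided} every point of the Fourier module is a sum of boundedly many Bragg positions.

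After the real spaces, the internal spaces met most often are $p$-adic. They describe limit-periodic and limit-quasiperiodic order \cite{BMS}: Toeplitz sequences, the chair and Taylor--Socolar tilings, and Pisot inflations whose multiplier is not a unit. The Fourier module is then not finitely generated, and neither of the standard arguments applies. The real case uses the analyticity of the Fourier transform of the window, but the dual of $\ZZ_p^r$ is discrete. The finite case uses Galois conjugation, but a regular window can have any real measure in each residue class. Indeed, on a given finite subgroup of the dual, the extinctions can form any symmetric set that omits $0$. We know of no earlier determination theorem for general windows in these spaces.

Our main result (Thm.~\ref{main}) covers all regular windows. For $\RR^m\times\ZZ_p$, Mermin's suggestion is correct as it stands. For $\RR^m\times\ZZ_p^r$ there is a bound on the order that does not depend on the window, on $m$, or on the physical dimension. For any extension of a Lie group by $\ZZ_p^r$, solenoids included, some finite order suffices. In particular every non-periodic regular Toeplitz sequence whose periods are powers of a prime is determined by its $3$-point correlation (Thm.~\ref{toeplitz}), although periodic ones need not be. In \S\ref{CE} we show that the dependence on $r$ is real and that some restriction on the internal space is necessary. We do not settle the case of two or more primes.

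The idea is that the high frequencies of a regular window live near its boundary, and so produce functions that vanish {\em exactly} on most of $\ZZ_p^r$. Reducing their Fourier coefficients modulo a prime above $p$ turns this into vanishing to high order at one point. That device comes from proofs of Chebotarev's theorem on roots of unity \cite{Frenkel,Tao}, and it also underlies Arsovski's work on Kakeya sets \cite{Arsovski}. For $r=1$ it gives at once Prop.~\ref{rankone}, which is close to known facts about Fourier matrices of prime power order \cite{ACM,Meshulam}. The main work is the case $r>1$ (Prop.~\ref{uncertainty}). There we show that the frequencies must branch at every $p$-adic scale, and we then choose a lattice in $\QQ_p^r$ for which the branching occurs in all the directions that are needed.

\section{Model sets}\label{ms}

We use the setting of \cite{DM}. A {\em cut and project scheme} consists of $\RR^d$, a compactly generated locally compact Abelian group $H$, called the internal space, and a lattice $\cL\subset\RR^d\times H$ that projects injectively to $\RR^d$ and densely to $H$. Let $L$ be its image in $\RR^d$, and let $x\mapsto x^\star$ be the resulting map $L\to H$. The Haar measure $\theta_H$ is normalized so that $\cL$ has covolume $1$.

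A {\em window} is a non-empty compact set $\gO\subset H$ which is the closure of its interior. It is {\em regular} if $\theta_H(\partial\gO)=0$, and {\em irredundant} if $\gO+t=\gO$ only for $t=0$. Irredundancy can always be arranged by factoring out the periods of $\gO$. The {\em model set} of $\gO$ is
\[ \Lambda=\{x\in L: x^\star\in\gO\}\,. \]
For a regular window, adding or removing boundary points has no effect on anything below.

By a {\em point process} we mean an ergodic translation invariant probability measure on the subsets of $\RR^d$ whose points are separated by some fixed positive distance. We recall the following facts from \cite{Schlottmann,MoodyNato,DM}.

The hull of a regular model set carries a unique invariant probability measure $\mu$, which is a point process. Its $(n+1)$-point correlation is supported on $L^n$ and gives the point $(x_1,\dots,x_n)$ the mass
\begin{equation}\label{freq}
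\theta_H\Big(\gO\cap\bigcap_{j=1}^n(\gO-x_j^\star)\Big)\,.
\end{equation}
The dual scheme provides a subgroup $L^\circ\subset\widehat{\RR^d}$ and a homomorphism $k\mapsto k^\star$ from $L^\circ$ to $\hat H$ with dense image. The diffraction of $\mu$ is pure point, with mass $|\widehat{\chF_\gO}(-k^\star)|^2$ at $k\in L^\circ$. Put
\[ D:=\{\chi\in\hat H:\widehat{\chF_\gO}(\chi)\neq0\}\,. \]
This set is open and symmetric and contains $0$. The set of Bragg positions is
\[ \cB=\{k\in L^\circ:k^\star\in D\}\,. \]

We say that $\mu$ is {\em determined at order $n$} if it is the only point process with its $2$-, $3$-, \dots, $n$-point correlations. In particular, any regular model set with these correlations then has the same hull measure and the same pattern frequencies as $\Lambda$.

For a subset $A$ of an Abelian group we write $[q]A$ for the sum $A+\dots+A$ with $q$ terms. The {\em spectrum} of a function is the set where its Fourier transform is not zero.

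\section{Correlations and extinctions}

A {\em cycle} is a finite sequence in $\cB$ with sum $0$. Identify two cycles if they differ by permutations and by insertions or deletions of $0$ or of pairs $k,-k$. The cycles then form an Abelian group under concatenation. Lenz and Moody show that a pure point process is determined by its diffraction together with a character of this group, and that the values of the character on cycles of length $n$ are determined by the $2$- and $n$-point correlations. We use this in the following form.

\begin{theorem}\cite[\S2]{LM}\label{LM}
Let $\mu$ be a point process with pure point diffraction and Bragg positions $\cB$. If the group of cycles is generated by the cycles of length at most $n$, where $n\ge2$, then $\mu$ is determined at order $n$. This holds with $n=2q+1$ if $[q]\cB$ is the whole group generated by $\cB$. \qed
\end{theorem}

For model sets this moves the problem to the internal space.

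\begin{prop}\label{criterion}
Let $\mu$ be the point process of a regular model set.
\begin{itemize}
\item[(i)] If $[q]D=\hat H$, then $\mu$ is determined at order $2q+1$.
\item[(ii)] If every finite subset of $\hat H$ has a translate inside $D$, then $\mu$ is determined at order $3$.
\end{itemize}
\end{prop}

{\bf Proof:} (i) Let $k\in L^\circ$. The set of $(\chi_1,\dots,\chi_{q-1})\in D^{q-1}$ with $k^\star-\sum\chi_i\in D$ is open and non-empty, so it contains a point $(k_1^\star,\dots,k_{q-1}^\star)$. Hence $[q]\cB=L^\circ$, and Thm.~\ref{LM} applies.

(ii) Let $(k_1,\dots,k_n)$ be a cycle with partial sums $s_0=0,s_1,\dots,s_n=0$. The set of $\chi$ with $\chi+s_i^\star\in D$ for all $i$ is open and non-empty. So there is $z\in L^\circ$ with $z+s_i\in\cB$ for all $i$. The given cycle is the product of the cycles $(z+s_{i-1},\,k_i,\,-z-s_i)$, which have length $3$. \qed

\section{Functions of small support}\label{UP}

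In this section $C=\ZZ_p^r$ with $r\geq1$, and its Haar measure has total mass $1$. The dual group is $\hat C\simeq(\QQ_p/\ZZ_p)^r$. Call a set $T\subset\hat C$ {\em concentrating} if for every $\delta>0$ there is a non-zero trigonometric polynomial on $C$, with spectrum in $T$, which vanishes outside a set of measure less than $\delta$. We will show that such a set has a great deal of additive structure.

\subsection{Reduction modulo $p$}

Let $N=p^n$ and $G=(\ZZ/N\ZZ)^r$, regarded as the subgroup of $\hat C$ killed by $N$. We represent the elements of $G$ by vectors $x\in\{0,\dots,N-1\}^r$. For a field $\FF$ of characteristic $p$, the group algebra is
\[ \FF[G]=\FF[y_1,\dots,y_r]/(y_1^N,\dots,y_r^N)\,, \]
where $1+y_i$ is the $i$th generator of $G$. An element $P\in\FF[G]$ is also a function on $G$, and the two descriptions are related by
\begin{equation}\label{moments}
P=\sum_a m_a\,y^a\,,\qquad m_a=\sum_{x\in G}P(x)\binom xa\,,\qquad \binom xa:=\prod_{i=1}^r\binom{x_i}{a_i}\,.
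\end{equation}

\begin{lemma}\label{reduction}
Let $g\neq0$ be a function on $C$ whose spectrum lies in $G$ and whose support has measure $\delta$. Then there are a field $\FF$ of characteristic $p$ and a non-zero $P\in\FF[G]$, supported in the spectrum of $g$, such that the ideal $\FF[G]P$ has dimension at most $\delta N^r$.
\end{lemma}

{\bf Proof:} Multiplication by $\hat g$ in $\CC[G]$ is diagonalizable, and its eigenvalues are the values of $g$ on $C/NC$. So it has rank $\delta N^r$. Extend the $p$-adic valuation of $\QQ$ to $\CC$, and let $\FF$ be the residue field. Scale $g$ so that all values of $\hat g$ lie in the valuation ring and one of them is a unit. Let $P$ be the reduction of $\hat g$. The rank of a matrix cannot increase under reduction. \qed

\begin{prop}\label{rankone}
If $r=1$ and $T$ is concentrating, then $T$ contains a coset of every finite subgroup of $\hat C$.
\end{prop}

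{\bf Proof:} Take $g$ with spectrum in $T$ and support of measure at most $p^{-j}$. Take $n\geq j$ so large that Lemma~\ref{reduction} applies. If $P$ is $y^a$ times a unit, then its ideal has dimension $N-a$. Hence $a\geq N-N/p^j$, and $P$ is killed by
\[ y^{N/p^j}=(1+y)^{N/p^j}-1\,. \]
This says that the function $P$ is invariant under the subgroup of order $p^j$. Its support is non-empty and lies in $T$. \qed

\smallskip
For $r>1$ we need degrees. A function $G\to\FF$ has {\em degree at most} $e$ if it is a linear combination of the functions $\binom xa$ with $|a|=\sum a_i\leq e$. The degree of a product is at most the sum of the degrees, because this is so for integer valued polynomials. By Lucas' theorem, $\binom{x_i}{a_i}$ is congruent modulo $p$ to the product of the binomial coefficients of the corresponding base $p$ digits. In particular the functions of $x_i \bmod p^h$ are exactly the combinations of the $\binom{x_i}{a_i}$ with $a_i<p^h$.

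\subsection{Branching}

Let $V=\QQ_p^r$ and $M_0=\ZZ_p^r\subset V$, and write $|\cdot|$ for the $p$-adic absolute value. In this section a {\em lattice} is a compact open subgroup $M\subset V$. Its dual lattice $M^*$ consists of the linear forms $t:V\to\QQ_p$ with $t(M)\subset\ZZ_p$. The character group of $M^*$ is $V/M$. We identify $C$ with $M_0^*$ and $\hat C$ with $V/M_0$.

Fix a concentrating set $T$, and let $\tilde T\subset V$ be its preimage. Given a linear form $t$ and a lattice $K$, define $Y_0\supset Y_1\supset\cdots$ by $Y_0=\tilde T$ and
\[ Y_\ell=\{v\in Y_{\ell-1}:\ v'-v\in p^{-\ell}K\ \mbox{ and }\ |t(v'-v)|=p^\ell\ \mbox{ for some }v'\in Y_{\ell-1}\}\,. \]
We say that $(t,K)$ {\em branches} if every $Y_\ell$ is non-empty. Two rules follow from the definition:
\begin{itemize}
\item[(B1)] if $(t,K)$ branches and $K\subset K'$, then $(t,K')$ branches;
\item[(B2)] if $(t/p,K)$ branches, then $(t,p^{-1}K)$ branches.
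\end{itemize}
For (B2), an induction shows that the set $Y_{\ell+1}$ of the first pair is contained in the set $Y_\ell$ of the second.

Let $c$ be the least integer with $p^c\geq2r$.

\begin{lemma}\label{basis}
Let $M\subset M_0$ be a lattice and let $t_1,\dots,t_r$ be a $\ZZ_p$-basis of $M^*$. Then $(t_i,p^{-c}M)$ branches for at least one $i$.
\end{lemma}

{\bf Proof:} Extend a trigonometric polynomial on $M_0^*$ by zero to the larger group $M^*$. Its spectrum is replaced by the preimage in $V/M$, and the relative measure of its support does not increase. So $\tilde T/M$ is concentrating for the group $M^*$. We may therefore assume that $M=M_0$ and that the $t_i$ are the coordinates.

Suppose that no pair branches. Then there is $j\geq1$ such that $Y_j=\emptyset$ for each of the $r$ pairs. Choose $g\neq0$ with spectrum in $T$ and support of measure less than $p^{-(j+1)r}$. Choose $n>j+c$ so that its spectrum lies in $G=p^{-n}M/M$. Here $v\in p^{-n}M$ is represented by $x=Nv \bmod N$. Lemma~\ref{reduction} gives $P\neq0$, supported in $T\cap G$, with
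\begin{equation}\label{small}
\dim\FF[G]P<p^{(n-j-1)r}\,.
\end{equation}
Put $b=N-p^{n-j-1}$. We claim that for each $i$ there is a function $f_i:G\to\FF$ such that
\begin{equation}\label{fi}
f_i=0\ \mbox{ on }T\cap G\,,\qquad \deg\Big(f_i-\binom{x_i}{b}\Big)<b\,.
\end{equation}

Fix $i$, and let $Y_\ell$ refer to the pair $(t_i,p^{-c}M)$. Let $d_\ell$ be the digit of $x_i$ in the place $p^{n-\ell}$. For $1\le\ell\le j$, an {\em $\ell$-cell} is a subset of $G$ on which $x_i$ is fixed modulo $p^{n-\ell}$ and the other coordinates are fixed modulo $p^{n-\ell-c}$. If two points of $Y_{\ell-1}$ lie over the same $\ell$-cell and have different digits $d_\ell$, then both belong to $Y_\ell$. So over each $\ell$-cell the points of $Y_{\ell-1}\setminus Y_\ell$ have at most one value of $d_\ell$. Hence there is a digit valued function $e_\ell$, constant on $\ell$-cells, with $d_\ell\neq e_\ell$ at all points of $Y_{\ell-1}\setminus Y_\ell$ that lie over $G$. Since $Y_j=\emptyset$, the function
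\[ f_i:=\chF_{d_{j+1}=p-1}\prod_{\ell=1}^j\chF_{d_\ell=e_\ell} \]
vanishes on $T\cap G$.

By Lucas' theorem, $\binom{x_i}{b}=\prod_{\ell=1}^{j+1}\chF_{d_\ell=p-1}$. Changing one factor at a time, we obtain
\[ f_i-\binom{x_i}b=\sum_{\ell=1}^j\binom{x_i}{N-p^{n-\ell+1}}\big(\chF_{d_\ell=e_\ell}-\chF_{d_\ell=p-1}\big)\,h_\ell\,, \]
where $h_\ell=\chF_{d_{j+1}=p-1}\prod_{\ell<\ell'\leq j}\chF_{d_{\ell'}=e_{\ell'}}$ is constant on $\ell$-cells. On each $\ell$-cell the middle factor is a function of the digit $d_\ell$ whose $p$ values sum to $0$. Such functions are spanned by the $\binom{d_\ell}{s}=\binom{x_i}{sp^{n-\ell}}$ with $0\le s\leq p-2$. The $\ell$th term therefore has degree at most
\[ (N-p^{n-\ell+1})+(p-2)p^{n-\ell}+(p^{n-\ell}-1)+(r-1)p^{n-\ell-c}\ <\ N-\tfrac12p^{n-\ell}\ \leq\ b\,. \]
This proves \eqref{fi}.

Now order the exponents first by total degree and then lexicographically. Let $a$ be the least exponent with $m_a\neq0$ in \eqref{moments}. Suppose that $a_i\geq b$ for some $i$, and let $a'$ be $a$ with $a_i$ replaced by $a_i-b$. The non-zero digits of $b$ and of $a_i-b$ occupy different places, so $\binom{x_i}{b}\binom x{a'}=\binom xa$. Thus $f_i\binom x{a'}$ equals $\binom xa$ plus terms of degree less than $|a|$, and it vanishes on the support of $P$. Summing it against $P$ gives $m_a=0$, a contradiction.

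So $a_i<b$ for all $i$. The elements $y^sP$ with $0\leq s_i<p^{n-j-1}$ then have distinct least monomials $y^{a+s}$, and are linearly independent. This contradicts \eqref{small}. \qed

\smallskip
Lemma~\ref{basis} gives only one direction, and the branching it provides need not take place along any subgroup. To repair this we shrink the lattice in the directions that do not branch.

\begin{lemma}\label{lattice}
For every $j\geq1$ there is a lattice $M\subset M_0$, not contained in $pM_0$, such that $(t,p^{-c-1}M)$ branches for every $t\in p^{-j}M_0^*$ with $t(M)=\ZZ_p$.
\end{lemma}

{\bf Proof:} Consider the lattices $M$ with $p^{j+1}M_0\subset M\subset M_0$ for which $M^*$ has a basis $t_1,\dots,t_r$ of the following kind: for each $i$, either $t_i\in M_0^*$ or $(t_i,p^{-c}M)$ does not branch. This family is finite and contains $M_0$. Let $M$ be a minimal member. By Lemma~\ref{basis}, one of its forms $t_i$ belongs to $M_0^*$. Since $t_i(M)=\ZZ_p$, the lattice $M$ is not contained in $pM_0$.

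Suppose that $t\in p^{-j}M_0^*$, that $t(M)=\ZZ_p$, and that $(t,p^{-c-1}M)$ does not branch. The lattice
\[ M':=\{v\in M:t(v)\in p\ZZ_p\} \]
has index $p$ in $M$ and contains $p^{j+1}M_0$. When $t$ is written in the basis $t_1,\dots,t_r$, some coefficient is a unit. Replacing the corresponding form by $t/p$ gives a basis of $M'^*$. By (B1) and (B2), the pair $(t/p,p^{-c}M')$ does not branch. By (B1), the other forms keep their property. So $M'$ belongs to the family, contrary to minimality. \qed

\subsection{From branching to subgroups}

Put
\[ k(p,r):=(2rp^3)^{2r+1}\,. \]

\begin{prop}\label{uncertainty}
If $T\subset\widehat{\ZZ_p^r}$ is concentrating, then $[k(p,r)](T-T)$ contains a subgroup isomorphic to $\QQ_p/\ZZ_p$.
\end{prop}

{\bf Proof:} Let $k=k(p,r)$. The finite cyclic subgroups contained in $[k](T-T)$ form a tree under inclusion, with finitely many of each order. By K\"onig's lemma it is enough to find one of order $p^j$ for each $j$. Take $M$ as in Lemma~\ref{lattice}. As $M\not\subset pM_0$, the image of $p^{-j}M$ in $V/M_0$ contains a cyclic group of order $p^j$. We show that this image lies in $[k](T-T)$.

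Let $e=p^{c+2}$, so that $e\leq2rp^3$. Among the forms $t\in p^{-j}M_0^*$ with $t(M)=\ZZ_p$, choose one from each class modulo $eM^*$ that occurs. Call the chosen forms {\em types}; there are at most $e^r$ of them. For a type $t$, let $Y_\ell(t)$ be the sets belonging to the pair $(t,p^{-c-1}M)$, which branches. Place $e^{r+1}$ markers of type $t$ at a point of $Y_j(t)$. There are at most $e^{2r+1}\leq k$ markers in all.

Let $w\in p^{-j}M$. We move the markers in rounds $\ell=j,j-1,\dots,1$. At the start of round $\ell$ the markers of type $t$ will lie in $Y_\ell(t)$, and the {\em remainder}, which is $w$ minus the sum of all displacements so far, will lie in $p^{-\ell}M+M_0$. This is true for $\ell=j$.

In round $\ell$, a marker of type $t$ may stay where it is. By the definition of $Y_\ell(t)$, it may also move to a point of $Y_{\ell-1}(t)$ by some vector $v$ with
\begin{equation}\label{move}
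v\in p^{-\ell-c-1}M\,,\qquad |t(v)|=p^\ell\,.
\end{equation}
Fix one such move for each marker. The group $p^{-\ell-c-1}M/p^{1-\ell}M$ has order $e^r$ and exponent $e$. So for each type $t$ there are $e$ markers whose moves are congruent modulo $p^{1-\ell}M$. Let $v_t$ be one of these moves.

Let $K$ be the lattice generated by $M_0$, $p^{1-\ell}M$ and all the $v_t$. We claim that $p^{-\ell}M\subset K$. If not, there is $s\in K^*$ which is not integral on $p^{-\ell}M$. Then $t':=p^{1-\ell}s$ lies in $p^{-j}M_0^*$ and satisfies $t'(M)=\ZZ_p$. Let $t$ be the type congruent to $t'$. By \eqref{move}, $|(t'-t)(v_t)|\leq p^{\ell-1}$, and so $|t'(v_t)|=p^\ell$. Thus $|s(v_t)|=p$, which is impossible for $s\in K^*$.

The remainder is therefore congruent modulo $p^{1-\ell}M+M_0$ to $\sum_t n_tv_t$, for some integers $0\leq n_t<e$. For each $t$, move $n_t$ of the $e$ selected markers. This gives the situation required for the next round.

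After the last round the remainder lies in $M_0$. Every marker begins and ends in $\tilde T$, so $w+M_0\in[k](T-T)$. \qed

\section{The role of the boundary}

We return to a regular irredundant window $\gO\subset H$. For a compact subgroup $C\subset H$, let $T(C)\subset\hat C$ be the set of restrictions to $C$ of the characters in $D$. It is symmetric and contains $0$.

\begin{lemma}\label{boundary}
If $C\simeq\ZZ_p^r$ with $r\geq1$, then $T(C)$ is concentrating.
\end{lemma}

{\bf Proof:} Write $T=T(C)$. If $x\in C$ is annihilated by $T$, then $\chF_\gO$ is almost everywhere invariant under translation by $x$. Since $\gO$ is the closure of its interior, $\gO+x=\gO$, and so $x=0$. Thus $T$ generates the infinite torsion group $\hat C$. In particular $T$ is infinite.

For $h\in H$ define $F_h$ on $C$ by $F_h(x)=\chF_\gO(h+x)$. For $\xi\in\hat C$, the function $h\mapsto\widehat{F_h}(\xi)$ has Fourier transform equal to $\widehat{\chF_\gO}(\chi)$ when $\chi|_C=\xi$, and to $0$ otherwise. So it vanishes almost everywhere if and only if $\xi\notin T$. Also, by Fubini's theorem, for almost every $h$ the discontinuities of $F_h$ form a null set in $C$. Since $\hat C$ is countable, there is a conull set $H_0\subset H$ such that this holds for all $h\in H_0$ and $T$ is the union of the spectra of the $F_h$, $h\in H_0$.

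Suppose first that one of these functions $F$ has an infinite spectrum. Let $U_n$ be the union of the cosets of $p^nC$ on which $F$ is not constant. The sets $U_n$ decrease to the set of discontinuities of $F$, so their measures tend to $0$. Choose $\xi_0$ in the spectrum of $F$ which is non-trivial on $p^nC$. Convolving $F$ with $\xi_0$ times the Haar measure of $p^nC$ gives
\[ g=\sum_{\xi\in\xi_0+(p^nC)^\perp}\hat F(\xi)\,\xi\,. \]
This is a non-zero trigonometric polynomial with spectrum in $T$. It vanishes on every coset of $p^nC$ where $F$ is constant, and hence outside $U_n$.

Otherwise every $F_h$, $h\in H_0$, agrees almost everywhere with a locally constant $\{0,1\}$-valued function. As in \cite{GM}, $\widehat{F_h}(u\xi)$ is then a Galois conjugate of $\widehat{F_h}(\xi)$ for each integer $u$ prime to $p$. So if $\xi\in T$ has order $p^{j+1}$, then $T$ contains the coset $\xi+\langle p\xi\rangle$. The sum of the characters in this coset is supported on a subgroup of measure $p^{-j}$. Since $T$ is infinite, $j$ can be taken arbitrarily large. \qed

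\begin{prop}\label{fill}
If $C\simeq\ZZ_p^r$ with $r\ge1$, then $[2r\,k(p,r)]\,T(C)=\hat C$.
\end{prop}

{\bf Proof:} Let $k=k(p,r)$ and $T=T(C)$. We construct subgroups $A_i\simeq(\QQ_p/\ZZ_p)^i$ of $\hat C$ with $A_i\subset[2ik]T$, beginning with $A_0=0$. Given $A_i$ with $i<r$, let $C_i\subset C$ be its annihilator. Then $C_i\simeq\ZZ_p^{r-i}$, its dual is $\hat C/A_i$, and $T(C_i)$ is the image of $T$. By Lemma~\ref{boundary}, Prop.~\ref{uncertainty} and symmetry, $[2k]T(C_i)$ contains a copy of $\QQ_p/\ZZ_p$. Let $A_{i+1}$ be its preimage in $\hat C$. Since $A_i$ is divisible, $A_{i+1}\simeq A_i\oplus\QQ_p/\ZZ_p$, and
\[ A_{i+1}\subset[2k]T+A_i\subset[2(i+1)k]T\,. \]
Finally $A_r=\hat C$. \qed

\smallskip
It remains to reach the characters that are trivial on $C$.

\begin{lemma}\label{lie}
If $C$ is a compact subgroup of $H$ and $H/C$ is a Lie group, then $C^\perp\subset[q]D$ for some $q$.
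\end{lemma}

{\bf Proof:} If $t\in\gO-x$ for all $x\in\gO^\circ$, then $\gO+t\subset\gO$. The difference of these two sets is a relatively open null subset of $\gO$, hence empty, and so $t=0$. By compactness, finitely many sets $\gO-x_1,\dots,\gO-x_n$ with $x_i\in\gO^\circ$ have their intersection $W$ inside any prescribed neighbourhood of $0$. The set $W$ is itself a neighbourhood of $0$. The Fourier transform of a product is a convolution, so the spectrum of $\chF_W$ lies in $[n]D$.

Choose $\rho>0$ so that the exponential map of $H/C$ is injective on the closed ball of radius $2\rho$. Choose $W$ to project into the image of the ball of radius $\rho$. Let $u\neq0$ be the function on $H/C$ obtained by averaging $\chF_W$ over $C$. Its spectrum lies in $C^\perp\cap[n]D$.

Let $\chi\in C^\perp$. In the exponential chart, $u*(\chi u)$ is a Euclidean convolution of two non-zero functions of compact support. Their Fourier transforms are entire, so the convolution is not zero. Hence $\hat u(\eta)\hat u(\eta-\chi)\neq0$ for some $\eta\in C^\perp$, and $\chi\in[2n]D$. \qed

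\smallskip
We can now prove the main result.

\begin{theorem}\label{main}
Let $\mu$ be the point process of a model set in $\RR^d$ with a regular irredundant window in the internal space $H$.
\begin{itemize}
\item[(i)] If $H=\RR^m\times\ZZ_p$, then $\mu$ is determined by its $2$- and $3$-point correlations.
\item[(ii)] If $H=\RR^m\times\ZZ_p^r$ with $r\ge1$, then $\mu$ is determined at order
\[ 4r\,(2rp^3)^{2r+1}+1\,. \]
\item[(iii)] If $H$ has a compact subgroup $C\simeq\ZZ_p^r$, $r\geq0$, such that $H/C$ is a Lie group, then $\mu$ is determined at some finite order.
\end{itemize}
In cases {\rm(ii)} and {\rm(iii)}, every point of $L^\circ$ is a sum of boundedly many Bragg positions.
\end{theorem}

{\bf Proof:} In the first two cases let $C$ be the $p$-adic factor and $T=T(C)$. For fixed $\xi\in\hat C$, the function $\eta\mapsto\widehat{\chF_\gO}(\eta,\xi)$ is real analytic on $\RR^m$. Therefore
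\[ D=\bigcup_{\xi\in T}D_\xi\times\{\xi\}\,, \]
where each $D_\xi$ is open and dense in $\RR^m$.

(i) Let $(\eta_1,\xi_1),\dots,(\eta_n,\xi_n)\in\hat H$. The $\xi_i$ generate a finite group. By Lemma~\ref{boundary} and Prop.~\ref{rankone}, there is $\xi$ with $\xi+\xi_i\in T$ for all $i$. Choose $\eta$ in the intersection of the open dense sets $D_{\xi+\xi_i}-\eta_i$. Translation by $(\eta,\xi)$ moves all the given points into $D$. Now apply Prop.~\ref{criterion}(ii).

(ii) Let $q=2r\,k(p,r)$. By Prop.~\ref{fill}, $[q]T=\hat C$. The sum of two open dense subsets of $\RR^m$ is $\RR^m$, so $[q]D=\hat H$. Now apply Prop.~\ref{criterion}(i).

(iii) By Prop.~\ref{fill}, or trivially if $r=0$, we have $[q]D+C^\perp=\hat H$ for some $q$. By Lemma~\ref{lie}, $[q']D=\hat H$ for some $q'$, and Prop.~\ref{criterion}(i) applies again.

The last assertion was obtained in the proof of Prop.~\ref{criterion}(i). \qed

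\smallskip
{\bf Remarks}:
\begin{itemize}
\item[(i)] Schemes are often written with $\QQ_p^r$ in place of $\ZZ_p^r$. This makes no difference, since a window lies in $\RR^m\times p^{-a}\ZZ_p^r$ for some $a$.
\item[(ii)] The class of groups in part (iii) is closed under factoring out compact subgroups, so irredundancy is no restriction there. In part (i) it is essential. The Gr\"unbaum--Moore pair in $\ZZ/32\ZZ$ used in \cite{DM} lifts to a pair of periodic windows in $\ZZ_2$ with the same $3$-point correlation.
\end{itemize}

\section{Counterexamples}\label{CE}

Both examples hide one long relation between coordinates, a familiar device for finite groups \cite{ACKR}. We use the theorem of Adler and Konheim \cite{AK} that a real integrable function on a locally compact Abelian group is determined up to translation by its correlations of all orders. Since $L^\star$ is dense in $H$ and \eqref{freq} is continuous in the $x_j^\star$, two regular windows in one scheme give the same point process only if they are translates.

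\subsection{The order must grow with $r$}\label{rank}

Let $r\geq2$ and $H=\RR\times\ZZ_p^r$. To obtain a scheme, start from one with internal space $\RR$ and $L\simeq\ZZ^{d+1}$, where $d+1\geq r$, and add a surjection $L\to\ZZ^r\subset\ZZ_p^r$. The image in $H$ is dense because every subgroup of finite index in $L$ has dense image in $\RR$.

Let $E\subset\ZZ_p$ consist of $0$ and the elements of even valuation. This is a regular window without periods. On $\ZZ_p^r$ put $t_i(x)=x_i$ for $1\le i\le r$, and $t_0(x)=x_1+\dots+x_r$. Choose disjoint compact intervals $I_0,\dots,I_r$ of positive length. For $z\in\ZZ_p$ define
\[ \gO_z=\big(I_0\times t_0^{-1}(E+z)\big)\ \cup\ \bigcup_{i=1}^r\big(I_i\times t_i^{-1}(E)\big)\,. \]
A translation carrying one of these windows to another has real part $0$ and is killed by $t_1,\dots,t_r$, so it is $0$. The windows are thus regular, irredundant and pairwise inequivalent.

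Expand the intersection of at most $r$ translates of $\gO_z$ as a disjoint union, choosing one of the $r+1$ pieces from each translate. Every term omits at least one index. If it omits $0$, it does not involve $z$. If it omits some $i\geq1$, a translation in the coordinate $x_i$ removes $z$ and leaves the other pieces fixed. So the measure of the intersection does not depend on $z$.

We obtain uncountably many different model sets with the same correlations up to order $r$. The order in Thm.~\ref{main}(ii) must therefore exceed $r$.

\subsection{No finite order in infinite dimensions}

Let $H=\RR\times\prod_{n\geq2}(\RR/\ZZ)^n$. For a scheme, take $L=\ZZ+\ZZ\tau$, with $\tau$ the golden ratio and $\tau'$ its conjugate, and send $u+v\tau$ to $(u+v\tau',u\alpha_1,u\alpha_2,\dots)$. The image is dense when $1,\tau,\alpha_1,\alpha_2,\dots$ are rationally independent.

On the $n$th factor define $t_{n,0},\dots,t_{n,n}$ as in \S\ref{rank}, and let $E$ be a proper closed arc of positive length. Choose disjoint compact intervals $I_{n,i}\subset(0,1]$ of positive length which accumulate only at $0$. Let $\gO$ be the closure of
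\[ \bigcup_{n,i}I_{n,i}\times t_{n,i}^{-1}(E)\,. \]
Taking the closure adds only points with real coordinate $0$, so $\gO$ is a regular window, and it is irredundant as before. Replace $E$ by a different translate of itself in the piece with index $(n,0)$. By the argument of \S\ref{rank}, this gives an inequivalent window with the same correlations up to order $n$. Since $n$ is arbitrary, the model set of $\gO$ is not determined at any finite order.

\section{Connections with Toeplitz sequences and tilings}

A sequence $\omega\in\{0,1\}^\ZZ$ is a {\em Toeplitz sequence to base $p$} if every $n\in\ZZ$ lies in a progression $n+p^i\ZZ$ on which $\omega$ is constant. It is {\em regular} if the density of the $n$ for which a given $i$ works tends to $1$ as $i\to\infty$.

Let $\omega$ be regular and non-periodic, and let $\gO$ be the closure of $\{n:\omega_n=1\}$ in $\ZZ_p$. Then $\gO$ is a regular window for the scheme with $L=\ZZ$ and $H=\ZZ_p$, and its model set is $\{n:\omega_n=1\}$; see \cite{BJL}. A non-zero period of $\gO$ would generate an open subgroup of $\ZZ_p$ and make $\omega$ periodic. So $\gO$ is irredundant, and Thm.~\ref{main}(i) gives:

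\begin{theorem}\label{toeplitz}
Let $\omega$ be a non-periodic regular Toeplitz sequence to a prime base. Any ergodic stationary process on $\{0,1\}^\ZZ$ with the same $2$- and $3$-point correlations as $\omega$ has the same word frequencies as $\omega$, and so is given by the invariant measure on its orbit closure. \qed
\end{theorem}

The period doubling sequence is one example, but no substitution structure is needed, and the boundary of the window may be a Cantor set of full dimension. In the plane, the chair tiling \cite{BMS} and the Taylor--Socolar tilings \cite{LeeM} are described by regular windows in the $2$-adic completion of a lattice. Thm.~\ref{main} applies to these windows and to all other regular windows in the same schemes. It applies equally to the limit-quasiperiodic sets of \cite{BMS}, whose internal space has both a real and a $2$-adic factor.

Three questions remain open here. First, the bound in Thm.~\ref{main}(ii) is far above the lower bound of \S\ref{rank}, and we do not know whether it can be made independent of $p$, or linear in $r$ as it is for crystals. Second, Lemma~\ref{reduction} treats one prime at a time, and we have no substitute for it on $\ZZ_2\times\ZZ_3$. Third, the proof of Lemma~\ref{boundary} needs the boundary to have measure $0$, so it says nothing about windows that are merely measurable.

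\end{document}
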